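\documentclass[showkeys,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Asymptotic scaling in fractal to non-fractal morphodynamics: an angular/radial inequality and a collapse at zero mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixing ballistic aggregation (BA) or diffusion-limited aggregation (DLA) with a fraction $p$ of mean-field (MF) particles has been described, from simulations, as a continuous morphological transition in which growth anisotropy lifts the angular correlation exponent above the radial one. We prove that neither feature holds asymptotically for BA-MF, and give bounds that apply to DLA as well. First, the integrated correlations of every planar cluster obey $\alpha_\theta\le\alpha_r$, so the values $0.41$ and $0.29$ reported for DLA cannot both be asymptotic. Second, for every $p>0$ the radius of a BA-MF cluster of $N$ particles is almost surely linear in $N$ up to a power of $\ln N$. Its dimension therefore jumps from $2$ to exactly $1$ at $p=0$. Even for pure MF growth, improving on the trivial lower bound $N^{1/2}$ was an open problem. Third, the dimension is at most $3/2$ for every $p>0$ whatever rule the other particles follow, DLA included.
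\end{abstract}

\keywords{morphology, scaling, fractality, transitions, aggregation}

\maketitle

\section{Introduction}

In his essay of 1611 on the snowflake, Kepler asked how a definite form can arise from the packing of identical parts. Aggregation models pose this question in its barest version: particles arrive one at a time and stick. Straight trajectories give the compact clusters of ballistic aggregation (BA) \cite{vold}. Random walks give the fractals of diffusion-limited aggregation (DLA) \cite{witten}, which the dielectric breakdown model (DBM) extends to a one-parameter family \cite{dbm}. An attraction of infinite range gives the filaments of mean-field (MF) aggregation.

Letting each particle follow the MF rule with probability $p$, and the BA or DLA rule otherwise, produces the BA-MF and DLA-MF transitions \cite{ncd}. Nicol\'as-Carlock, Solano-Altamirano and Carrillo-Estrada \cite{source} studied them through the orientation-averaged, or radial, correlation $C(r)\sim r^{-\alpha_r}$ and the angular correlation $C_R(\theta)\sim\theta^{-\alpha_\theta}$. They fitted the dimensions $D_r=2-\alpha_r$ and $D_\theta=2-\alpha_\theta$ by
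\begin{equation}
\label{fits}
D_r=1+(D_0-1)e^{-\Phi},\qquad D_\theta=D_0-(D_0-1)\Phi,\qquad \Phi\propto p^\chi .
\end{equation}
They placed the collapse to linear clusters at $p_c=0.24$ for BA-MF and $p_c=0.29$ for DLA-MF, and concluded that anisotropy separates the two exponents.

The main evidence for such a separation is the pair $\alpha_\theta\approx0.41$, $\alpha_r\approx0.29$ in DLA, which goes back to Meakin and Vicsek \cite{mv}. Other simulations have argued against self-affinity or persistent local anisotropy \cite{hg,lam}, or have found a very slow crossover in the angular gaps \cite{mka}. The evidence on both sides is numerical.

Rigorous work has mostly bounded the cluster radius from above. Kesten did so for DLA \cite{kesten}, Losev and Smirnov for the DBM \cite{ls}, and Bosch and Winter for lattice BA, whose dimension they proved to be $2$ \cite{bw}. A collapse requires a bound from below. The MF rule was introduced again by Steinerberger, who asked whether it grows linearly \cite[Problem 6]{stein}. Burdzy analysed its forks through a diffusion model, and listed as open any lower bound on the diameter better than $N^{1/2}$ \cite[Problem 2.2(v)]{burdzy}.

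In this work we prove three results. Theorem 1 determines the possible pairs $(\alpha_r,\alpha_\theta)$ for arbitrary clusters. Theorem 2 gives a radius of at least order $(pN)^{2/3}$ for any mixture containing MF particles. Theorem 3, the main result, gives the exact growth exponent of BA-MF for all $0<p\le1$. It answers Burdzy's question with the optimal exponent, and Steinerberger's up to a logarithmic factor.

\section{Methods}

\subsection{Growth models}

Particles are discs of unit diameter, identified with their centres. The cluster $A_t$ has $t$ particles, with $A_1=\{0\}$. Step $t$ adds a particle at unit distance from an old one, its \emph{parent}. For a unit vector $u$, let
\begin{equation}
h_t(u)=\max_{x\in A_t}x\cdot u ,
\end{equation}
and let $X_t(u)$ be the maximizer, which is unique for all but finitely many $u$.

Independently of the past, step $t$ is an MF step with probability $p$. A uniform direction $U_t$ is then drawn and the particle $X_t(U_t)+U_t$ is added. The parent is the one prescribed in Ref.~\cite{source}, and we take the contact along the direction of arrival, as in Refs.~\cite{stein,burdzy}. All other steps are \emph{background} steps.

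Let $R_t=\max_{x\in A_t}|x|$. The dimension is $D=\lim\ln N/\ln R_N$. We measure size by
\begin{equation}
P_t=\int h_t(u)\,du ,
\end{equation}
where $du$ is the uniform probability measure. By Cauchy's formula, $2\pi P_t$ is the perimeter of the convex hull \cite{schneider}. We have $P_t\le R_t\le\pi P_t$ and $0\le P_{t+1}-P_t\le1$. The mean increase of $P_t$ in an MF step is
\begin{equation}
\label{q}
q_t=\iint\bigl[(X_t(u)+u)\cdot v-h_t(v)\bigr]_+\,du\,dv .
\end{equation}

We need only one property of BA. In a background step, for each $x\in A_t$,
\begin{equation}
\label{hit}
\Pr(x\text{ is the parent}\mid\text{past})\le\frac{2}{1+P_t}.
\end{equation}
Indeed, the lines passing within unit distance of $x$ have isotropic measure $2\pi$. Since the cluster is connected, those passing within unit distance of some particle have measure $2\pi(1+P_t)$. Ref.~\cite{source} launches particles with uniform position and direction from a circle of radius $r_L\ge2(R_t+1)$. This weights a line at distance $y$ from the seed by $(r_L^2-y^2)^{-1/2}$, which varies by a factor less than $2$ over the lines that hit.

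\subsection{Angular correlation and scaling analysis}

Take the particles in an annulus $R\le|x|\le2R$, with $\rho_x=\ln|x|$ and polar angle $\varphi_x$. Define the smoothed pair count
\begin{equation}
\label{F}
F(f,\theta)=\sum_{x,y}\sum_{n\in\mathbb Z}\exp\Bigl[-\frac{(\rho_x-\rho_y)^2}{f^2}-\frac{(\varphi_x-\varphi_y+2\pi n)^2}{\theta^2}\Bigr],
\end{equation}
or its ensemble average. It counts pairs lying in a shell of thickness about $fR$ and within an angle about $\theta$, so it is the integrated angular correlation. Likewise, $F(\theta,\theta)$ counts pairs within a distance about $R\theta$, and is the integrated radial correlation. For $f<\theta$ we define the exponents over the range $[f,\theta]$ by
\begin{equation}
\label{exps}
\frac{F(f,\theta)}{F(f,f)}=\Bigl(\frac\theta f\Bigr)^{1-\alpha_\theta},\qquad
\frac{F(\theta,\theta)}{F(f,f)}=\Bigl(\frac\theta f\Bigr)^{2-\alpha_r}.
\end{equation}
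If $C_R$ and $C$ follow power laws over this range, with exponents below $1$ and $2$ respectively, equation~(\ref{exps}) returns those exponents as $\theta/f\to\infty$. A faster angular decay gives $\alpha_\theta\to1$.

\subsection{Fluctuation estimates}

Fix a large $N$ and put $L=\ln N$. A \emph{window} $[s,t]\subset[1,N]$ comprises the $T=t-s$ steps $s,\dots,t-1$. The letters $c$ and $C$, without arguments, denote positive constants that may change from line to line. They are absolute except in Sec.~\ref{secBA}, where they may depend on $p$.

We use two martingale inequalities. Freedman's \cite{freedman} states that a real martingale $M$ started at $0$, with increments bounded by $B$ and total conditional variance $V$, satisfies $\Pr(|M|\ge x,\,V\le v)\le2e^{-x^2/(2v+2Bx)}$. Suppose $Y_r\in[0,B]$ is revealed at step $r$ and has conditional mean $\bar Y_r$. Then $V\le B\sum\bar Y_r$. Splitting the values of $\sum\bar Y_r$ into dyadic ranges gives
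\begin{equation}
\label{free}
\Bigl|\bigl(\textstyle\sum Y_r\bigr)^{1/2}-\bigl(\sum\bar Y_r\bigr)^{1/2}\Bigr|\le C\sqrt{BL}
\end{equation}
in a given window, except with probability $O(N^{-4})$.

Pinelis's inequality \cite[Theorem 3.5]{pinelis} concerns a martingale started at $0$ in a Euclidean space of any dimension. If it has $T$ increments of norm at most $2$, then $\Pr(\|M\|\ge x)\le2e^{-x^2/8T}$. Thus $\|M\|\le C\sqrt{TL}$ except with probability $O(N^{-4})$.

There are fewer than $N^2$ windows. Each such estimate therefore holds in all windows at once, outside an event of probability $O(N^{-2})$, which we discard. In particular, taking $Y_r=P_{r+1}-P_r$, for which $\bar Y_r\ge pq_r$, we have
\begin{equation}
\label{gain}
\Bigl(p\sum_{r=s}^{t-1}q_r\Bigr)^{1/2}\le\sqrt{P_t-P_s}+C\sqrt L .
\end{equation}

\section{Results}

\subsection{Angular correlation scaling}

The first result does not involve the growth rule. Its proof uses the positivity of the structure factor, in the manner of the Fourier treatment of slices of fractal measures \cite{mattila}.

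\medskip\noindent\textbf{Theorem 1.} \emph{For any nonempty finite set of particles and any $0<f<\theta$,}
\begin{equation}
\label{region}
0\le\alpha_\theta\le1,\qquad \alpha_\theta\le\alpha_r\le\alpha_\theta+1 .
\end{equation}
\emph{Every pair in this region is approached by suitable point sets as $\theta/f\to\infty$. Moreover,}
\begin{equation}
\label{gap}
\alpha_r-\alpha_\theta=\frac{\ln Q}{\ln(\theta/f)},\qquad Q=\frac{F(f,\theta)/(f\theta)}{F(\theta,\theta)/\theta^2}\ge1 .
\end{equation}

\noindent\emph{Proof.} By equation~(\ref{F}), $F$ is nondecreasing in each argument. Let $S(k,m)=|\sum_xe^{i(k\rho_x+m\varphi_x)}|^2$. Fourier transformation in $\rho$ and Poisson summation in $\varphi$ give
\begin{equation}
\frac{F(f,\theta)}{f\theta}=\frac1{4\pi}\sum_{m\in\mathbb Z}\int S(k,m)\,e^{-(k^2f^2+m^2\theta^2)/4}\,dk .
\end{equation}
Since $S\ge0$, this is nonincreasing in each argument. Hence both $F(f,\theta)/F(f,f)$ and $F(\theta,\theta)/F(f,\theta)$ lie in $[1,\theta/f]$. They equal $(\theta/f)^{1-\alpha_\theta}$ and $(\theta/f)^{1+\alpha_\theta-\alpha_r}$, which proves (\ref{region}) and (\ref{gap}).

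For sharpness, take the product of two self-similar Cantor sets, of dimensions $d_1$ in $\rho$ and $d_2$ in $\varphi$, resolved down to the scale $f$. Then $F$ factorizes, so $\alpha_\theta\to1-d_2$ and $\alpha_r\to2-d_1-d_2$. As $d_1,d_2$ range over $(0,1)$, these pairs fill the interior of the region. $\square$

\subsection{DLA-MF transition}

An MF particle enlarges the hull most when many directions share a short piece of its boundary. The following lemma makes this quantitative.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $I$ be an arc of directions of angular length $\beta$. If the part of the hull boundary with outer normals in $I$ has length at most $\ell$, then}
\begin{equation}
q_t\ge\frac{c\,\beta^2}{1+\sqrt{\beta\ell}} .
\end{equation}
\emph{In particular, $q_t\ge c/(1+\sqrt{P_t})$.}

\medskip\noindent\emph{Proof.} Cut $I$ into $n=\lceil4\beta+\sqrt{8\beta\ell}\,\rceil$ equal arcs. At least half of them carry a boundary length of at most $2\ell/n$. For $u,v$ in one of these, $u\cdot v\ge3/4$. Since $(X_t(v)-X_t(u))\cdot u\le0$, we also have
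\[
h_t(v)-X_t(u)\cdot v\le(X_t(v)-X_t(u))\cdot(v-u)\le\frac{2\ell\beta}{n^2}\le\frac14 .
\]
The integrand of (\ref{q}) is thus at least $1/2$ on such pairs, and $q_t\ge\frac12\cdot\frac n2\,(\beta/2\pi n)^2$. The last claim is the case $\beta=2\pi$, $\ell=2\pi P_t$. $\square$

\medskip\noindent\textbf{Theorem 2.} \emph{For any background rule, DLA included, and $pN\ge C(\ln N)^{3/2}$,}
\begin{equation}
\label{twothirds}
R_N\ge c\,(pN)^{2/3}
\end{equation}
\emph{with probability $1-O(N^{-2})$. For fixed $p>0$, almost surely $\limsup\ln N/\ln R_N\le3/2$.}

\medskip\noindent\emph{Proof.} Lemma 1 gives $q_r\ge c/(1+\sqrt{P_N})$ for all $r<N$. Equation~(\ref{gain}) on $[1,N]$ then yields $(\sqrt{P_N}+C\sqrt L)^3\ge cpN$, which implies (\ref{twothirds}). The last claim follows from the Borel--Cantelli lemma. $\square$

\subsection{BA-MF transition}
\label{secBA}

\noindent\textbf{Theorem 3.} \emph{Let $0<p\le1$, and let the background rule be BA or any other rule satisfying (\ref{hit}). Almost surely, for all sufficiently large $N$,}
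\begin{equation}
\label{main}
\frac{N}{(\ln N)^{41}}\le R_N\le N .
\end{equation}
\emph{In particular, $D=1$.}

\medskip
The idea is that MF particles push the hull vertices, on average, along the gradient of the perimeter. The perimeter is a convex function of the vertices, and it is classical that gradient ascent on a convex function never slows down. This reasoning fails if tips fork. We show that a sharp corner, where forks can occur, forces a burst of growth (Lemma 2). Without sharp corners, forks have only a bounded effect (Lemma 3), and the growth rate is almost preserved (Lemma 4).

Put
\begin{equation}
\lambda=L^{-40},\qquad \tau_0=\lceil L^{44}\rceil,\qquad J=L^{15},\qquad b=\frac1{14J}.
\end{equation}
A particle $x\in A_t$ is \emph{$d$-exposed} in the direction $u$ at time $t$ if $h_t(u)-x\cdot u\le d$. The time $t$ is \emph{sharp} if $P_t\le L^{79}$, or if some particle is $7J$-exposed in two directions at an angle of at least $b$. Otherwise it is \emph{blunt}. All statements below hold for large $N$, outside an event of probability $O(N^{-2})$.

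\medskip\noindent\textbf{Lemma 2.} \emph{If $s\le N-\tau_0$ is sharp, then $P_{s+\tau_0}-P_s\ge\lambda\tau_0$.}

\medskip\noindent\emph{Proof.} Suppose not, so that $P_r-P_s\le2L^4$ throughout the window. We show that then
\begin{equation}
\label{qsharp}
q_r\ge cL^{-79/2}.
\end{equation}
If $P_s\le L^{79}$, this is the last claim of Lemma 1.

Otherwise, some $x$ is $7J$-exposed at time $s$ in directions $u,v$ at an angle of at least $b$. Let $e$ be their bisector, with $e\perp u$ if $v=-u$. Let $x'\in A_s$ be extreme in the direction $e$. Then $(x'-x)\cdot(u+v)\ge0$ and $(x'-x)\cdot v\le7J$, so $x'$ is $14J$-exposed in the direction $u$. Since $e\cdot u\ge0$, each unit vector between $e$ and $u$ is a combination of them with coefficients in $[0,1]$. Hence $x'$ is $14J$-exposed on a whole arc $I$ of length $b/2$.

Let $H(\varphi)=\max_{y\in A_r}(y-x')\cdot(\cos\varphi,\sin\varphi)\ge0$. Then
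\[
\int_IH\,d\varphi\le7Jb+2\pi(P_r-P_s)\le CL^4 .
\]
The boundary length of the hull per unit normal angle is the positive measure $H+H''$ \cite{schneider}. Take a smooth $0\le\chi\le1$ supported in $I$, equal to $1$ on its middle half, with $|\chi''|\le C/b^2$. The middle half then carries a length of at most $\int(\chi+\chi'')H\,d\varphi\le CL^4/b^2$. Lemma 1 gives $q_r\ge cb^{5/2}L^{-2}$, which is (\ref{qsharp}).

Equations (\ref{qsharp}) and (\ref{gain}) imply $P_{s+\tau_0}-P_s\ge cL^{9/2}$, a contradiction. $\square$

\medskip
Call a window $[s,t]$ \emph{admissible} if every time strictly between $s$ and $t$ is blunt and
\begin{equation}
\label{adm}
2\le T\le J(1+P_s)/300 .
\end{equation}
Put $\epsilon=2/(1+P_s)$ and $K=\lceil100(\epsilon T+L)\rceil$. In an admissible window $K\le J$. Also $1+P_s\ge L^{79}$, because the time $s+1$ is blunt.

The \emph{family} of $a\in A_s$ consists of $a$ and the particles added in the window whose last ancestor in $A_s$ is $a$. Let $y_0=a$, and let $y_1,\dots,y_{n_a}$ be the MF particles that the family receives, in order of arrival. Write $y_k=x_k+u_k$, where $x_k$ is the parent. The index $k$ is \emph{direct} if $x_k=y_{k-1}$.

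\medskip\noindent\textbf{Lemma 3.} \emph{In an admissible window, each family has at most $3K$ indices that are not direct, and for every $m\le n_a$,}
\begin{equation}
\label{trunk}
\Bigl|y_m-a-\sum_{k\le m}u_k\Bigr|\le3K .
\end{equation}

\noindent\emph{Proof.} The parent $x_k$ descends from some $y_{i(k)}$, with $i(k)<k$, through a chain of $j_k\ge0$ background particles. Here $j_k=0$ means $x_k=y_{i(k)}$. Call $k$ \emph{regular} if
\[
k-1-i(k)\le2j_k .
\]

\emph{(i) Background chains are short.} We use Kesten's path counting \cite{kesten}, conditionally on the history up to time $s$. By (\ref{hit}), the probability that a chain of $K$ background particles forms in the window is at most $N\binom TK\epsilon^K=O(N^{-4})$. So we may assume that every $j_k\le K$. We may also assume that, in each family,
\begin{equation}
\label{budget}
\sum_{k\in\mathcal K}j_k\le K\quad\text{for every set $\mathcal K$ of regular indices with disjoint intervals }(i(k),k].
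\end{equation}
To see this, omit the empty chains and let $j$ be the total length of the others. These chains are deposited one after another. We encode them by:
\begin{itemize}
\item the root $a$, with at most $N$ choices;
\item the $j$ arrival steps, with $\binom Tj$ choices;
\item their division into consecutive chains, with at most $2^j$ choices;
\item for each chain, the number of MF particles the family receives after $y_{i(k)}$ and before the chain begins. By regularity there are at most $2j_k+1\le3^{j_k}$ choices.
\end{itemize}
At each of the $j$ steps, the code prescribes a parent that is determined by the past. A given code is therefore realized with probability at most $\epsilon^j$. So (\ref{budget}) fails with probability at most $N\sum_{j>K}(6e\epsilon T/j)^j=O(N^{-4})$.

\emph{(ii) If $1,\dots,m$ are regular, then (\ref{trunk}) holds.} The ancestry of $y_m$ passes through the indices $m,i(m),i(i(m)),\dots,0$, whose intervals are disjoint. By (\ref{budget}) it contains at most $K$ background particles. By regularity it omits at most $2K$ of the vectors $u_1,\dots,u_m$. This proves (\ref{trunk}). Applying it to consecutive indices gives
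\begin{equation}
\label{jump}
|y_k-y_{k-1}|\le6K+1\le7J\qquad(k\le m).
\end{equation}

\emph{(iii) Every index is regular.} Suppose $1,\dots,m$ are regular. Write $u,i,j$ for $u_{m+1},i(m+1),j_{m+1}$. The particle $x_{m+1}$ is extreme in the direction $u$ when $y_{m+1}$ arrives. Hence, at all times $r$ up to that step,
\begin{equation}
\label{ceiling}
h_r(u)\le y_i\cdot u+j .
\end{equation}
We show, successively for $k=i+1,\dots,m$, that $(y_k-y_{k-1})\cdot u\ge1/2$.

Consider the time just after $y_k$ is added, which is blunt. The earlier cases give $y_{k-1}\cdot u\ge y_i\cdot u$, so by (\ref{ceiling}) the particle $y_{k-1}$ is $J$-exposed in the direction $u$. At this time $y_k$ is extreme in the direction $u_k$, so by (\ref{jump}) the particle $y_{k-1}$ is $7J$-exposed in that direction too. Bluntness forces $|u-u_k|<b$. Since $x_k$ was extreme in the direction $u_k$, we have $(y_k-y_{k-1})\cdot u_k\ge1$. Therefore
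\[
(y_k-y_{k-1})\cdot u\ge1-7Jb=\tfrac12 .
\]
Summing and using (\ref{ceiling}) gives $(m-i)/2\le(y_m-y_i)\cdot u\le j$. Thus $m+1$ is regular.

\emph{(iv) Few indices are not direct.} By regularity, such an index has $j_k\ge1$, so its interval has length at most $3j_k$. Select the largest such index $k$, then the largest one not exceeding $i(k)$, and so on. The selected intervals are disjoint and contain all indices that are not direct. By (\ref{budget}), their total length is at most $3K$. $\square$

\medskip\noindent\textbf{Lemma 4.} \emph{Let $[m-\tau,m+\tau]$ be admissible, with $\tau\ge\tau_0$ and $P_m-P_{m-\tau}\ge\lambda\tau/2$. Then}
\begin{equation}
\label{persist}
P_{m+\tau}-P_m\ge(1-\eta_\tau)(P_m-P_{m-\tau}),\qquad
\eta_\tau=C\Bigl(\frac{L^{3/2}}{\sqrt{\lambda\tau}}+L^{-38}\Bigr).
\end{equation}

\noindent\emph{Proof.} First take any admissible window $[s,t]$ and put $G=P_t-P_s$. Let $Y_r=h_r(U_r)-h_s(U_r)$ at MF steps and $Y_r=0$ otherwise. We bound $\sum Y_r$ from both sides.

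We have $0\le Y_r\le T$ and $\bar Y_r=p(P_r-P_s)\le G$. Equation~(\ref{free}) gives
\begin{equation}
\label{lower}
\sum_rY_r\ge p\sum_r(P_r-P_s)-CT\sqrt{LG}.
\end{equation}

For the upper bound, let $w_a$ be the sum of $u_k$ over the direct indices of the family of $a$. The index $k$ contributes at most $(x_k-a)\cdot u_k$ to $\sum Y_r$. If $k$ is direct, Lemma 3 bounds this by $6K+\sum u_{k'}\cdot u_k$, where the sum is over direct $k'<k$. Summed over direct $k$, these scalar products total at most $|w_a|^2/2$. Each of the at most $3K$ other indices contributes at most $|y_k-a|\le n_a+3K$. The family thus contributes at most $|w_a|^2/2+9Kn_a$. Since $\sum_an_a\le T$,
\begin{equation}
\label{upper}
\sum_rY_r\le\tfrac12\|w\|^2+9KT,\qquad \|w\|^2=\sum_a|w_a|^2 .
\end{equation}

The vector $w=(w_a)_{a\in A_s}$ is a sum of increments of norm at most $1$. Let $I_{a,r}$ be the set of directions in which the latest $y_k$ of the family of $a$ is extreme at time $r$. The increment of $w_a$ at step $r$ has conditional mean $p\nu_{a,r}$, where $\nu_{a,r}=\int_{I_{a,r}}u\,du$. For fixed $r$ these sets are disjoint up to endpoints, and on $I_{a,r}\times I_{a,r}$ the integrand of (\ref{q}) equals $[u\cdot v]_+$. Hence
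\[
\sum_a|\nu_{a,r}|^2\le q_r .
\]
Pinelis's inequality, followed by the Cauchy--Schwarz inequality and (\ref{gain}), gives
\begin{equation}
\label{norm}
\|w\|\le p\sum_r\sqrt{q_r}+C\sqrt{TL}\le\sqrt{pTG}+C\sqrt{TL}.
\end{equation}
Combining (\ref{lower})--(\ref{norm}) and dividing by $pT$, we obtain
\begin{equation}
\label{HH}
\frac1T\sum_{r=s}^{t-1}P_r\le\frac{P_s+P_t}2+E,\qquad E=C\bigl(\sqrt{LG}+L+TL^{-79}\bigr).
\end{equation}
Up to the error $E$, this is the Hermite--Hadamard inequality for a convex function of time.

Now let $E$ be the error for $[m-\tau,m+\tau]$. The windows $[m-k,m+k]$ with $1\le k\le\tau$ are admissible and have no larger error. Put
\[
\psi_k=P_{m+k}+P_{m-k}-2P_m,\qquad \bar\psi_k=\frac1k\sum_{i=0}^{k-1}\psi_i .
\]
Since $P_m-P_{m-k}\le k$, equation~(\ref{HH}) gives $\psi_k\ge\bar\psi_k-(2E+1)$. It follows that $\bar\psi_{k+1}\ge\bar\psi_k-(2E+1)/(k+1)$. As $\bar\psi_1=0$, summation yields $\psi_\tau\ge-CLE$.

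If $\psi_\tau\ge0$ there is nothing to prove. Otherwise $G\le2(P_m-P_{m-\tau})$, and dividing $CLE$ by $P_m-P_{m-\tau}\ge\lambda\tau/2$ gives (\ref{persist}). $\square$

\medskip\noindent\emph{Proof of Theorem 3.} The time $1$ is sharp. The sharp times, together with $N$, cut $[1,N]$ into gaps. We claim that each gap $[s,s']$ of length at least $\tau_0$ satisfies
\begin{equation}
\label{long}
P_{s'}-P_s\ge\lambda(s'-s)/4 .
\end{equation}

We move a window $[n,n+\tau]$ across the gap, keeping $2\tau\le J(1+P_n)/300$. It starts as $[s,s+\tau_0]$, which meets this condition because $1+P_s\ge L^{79}$. By Lemma 2, the mean growth rate of $P$ on it is at least $\lambda$. While $n+2\tau\le s'$, apply Lemma 4 to $[n,n+2\tau]$ and make one of two moves:
\begin{itemize}
\item if $4\tau\le J(1+P_n)/300$, \emph{double} the window to $[n,n+2\tau]$;
\item otherwise, \emph{shift} it to $[n+\tau,n+2\tau]$.
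\end{itemize}
As long as the rate is at least $\lambda/2$, the rates on $[n+\tau,n+2\tau]$ and on the new window are at least $1-\eta_\tau$ times the old one.

We count the moves made while this holds. The length $\tau$ takes at most $2L$ values, of the form $2^k\tau_0$, and each is doubled at most once. A shift requires $L^{79}\le1+P_n<1200\tau/J$, and it raises $P_n$ by at least $\lambda\tau/2$. Shifts therefore occur only when $\lambda\tau\ge cL^{54}$. For each $\tau$ there are at most $1+2400/(J\lambda)\le CL^{25}$ of them. Summing the geometric series in $\tau$,
\[
\sum_{\rm moves}\eta_\tau\le C\bigl(L^{3/2}L^{-2}+L^{25}L^{3/2}L^{-27}+L^{26}L^{-38}\bigr)=O(L^{-1/2}).
\]
So the rate never falls below $\lambda/2$. When the procedure stops, the uncovered part of the gap is shorter than the current window. At least half of the gap has then been crossed at rate at least $\lambda/2$, which proves (\ref{long}). The long gaps thus have total length at most $4P_N/\lambda$.

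For the short gaps, scan the sharp times $s\le N-\tau_0$ in increasing order. Select the first, and then each one that is at least $\tau_0$ later than the last one selected. The windows $[s,s+\tau_0]$ of the selected times do not overlap, so by Lemma 2 there are at most $P_N/(\lambda\tau_0)$ of them. The corresponding intervals $[s,s+2\tau_0]$, together with $[N-\tau_0,N]$, cover all short gaps. Altogether,
\[
N-1\le6P_N/\lambda+\tau_0 .
\]
Hence $R_N\ge P_N\ge N/L^{41}$ with probability $1-O(N^{-2})$, and the Borel--Cantelli lemma gives the lower bound in (\ref{main}). The upper bound holds for every connected cluster. $\square$

\section{Discussion}

We discuss four matters: (I) the radial/angular equivalence, (II) the dimension as an order parameter, (III) the crossover sizes, and (IV) the limits of these results.

\textbf{I. Radial/angular equivalence.} The ratio $Q$ in (\ref{gap}) compares the pair density in a tangential strip with that in a disc. The exponents agree asymptotically exactly when $Q$ grows more slowly than every power of $\theta/f$. Only a power-law \emph{excess} of tangential pairs, as in concentric layering, can separate them, and it gives $\alpha_\theta<\alpha_r$. The discrepancy reported for DLA and the DBM has the opposite sign. In particular, $0.41$ and $0.29$ cannot both be asymptotic exponents of the same region of a cluster. If the limits exist and $\alpha_\theta\ge\alpha_r$, they are equal.

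This does not contradict the measurements, since Theorem 1 does not constrain the local slope of $C_R$ over a short range. Ref.~\cite{source} uses shells with $f=0.05$ or $0.1$ and fits over $0.05\le\theta\le0.15$. Thus $\theta/f\le3$ at every radius. The stability of the fitted slope as $R$ grows does not test the limit $\theta/f\to\infty$.

\textbf{II. Order parameter.} At $p=0$, the chain bound in step (i) of Lemma 3, which does not use admissibility, gives $P_t-P_s\le K$. Doubling a size $P\ge CL$ then takes at least $cP^2$ steps, so $R_N\le C\sqrt N$. This is the known argument for $D=2$ \cite{kesten,bw}. Together with Theorem 3, it determines the whole BA-MF transition:
\begin{equation}
D(0)=2,\qquad D(p)=1\quad(0<p\le1).
\end{equation}
The asymptotic collapse point is $p_c=0$ rather than $0.24$.

Other measures of dimension agree for $p>0$. The annulus with $R=R_N/4$ has a mass $M$ between $R-1$ and $N$. Since $F(1,1)\asymp M^2$ and $F(1/R,1/R)\asymp M$, the radial exponent over the full range $[1/R,1]$ tends to $1$. The chain from the seed to the farthest particle alone gives a squared radius of gyration of at least $cR_N^3/N$, so the gyration dimension is also $1$.

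For DLA-MF, the fit (\ref{fits}) exceeds $3/2$ for $p\lesssim0.06$, a range that includes its inflection point \cite{source}. By Theorem 2, it cannot give the asymptotic dimension there. If pure DLA has its measured dimension $1.71$, or any dimension above $3/2$, this transition also jumps at $p=0$.

\textbf{III. Crossover sizes.} Equations~(\ref{fits}) remain useful as descriptions of finite clusters. The constants in Theorem 2 do not depend on $p$, so a law $R_N\sim N^{1/D_0}$ with $D_0>3/2$ must end by
\begin{equation}
N\sim p^{-2D_0/(2D_0-3)} .
\end{equation}
This upper bound is $p^{-4}$ for BA and about $p^{-8.1}$ for $D_0=1.71$. A crossover of the same kind was observed numerically in mixtures of DLA and BA \cite{af}.

\textbf{IV. Limits of the results.} We have not determined the dimension of DLA-MF within $[1,3/2]$. For DLA, the general bound corresponding to (\ref{hit}) is only of order $P_t^{-1/2}$. The admissible windows are then too short for the losses in Lemma 4 to be summable. We have also not removed the logarithm from (\ref{main}). Its exponent is not optimized, and that bound says nothing at the sizes simulated so far. The DBM is covered only by Theorem 1.

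\section{Conclusions}

I. The integrated correlations of every planar cluster satisfy $\alpha_\theta\le\alpha_r$. An angular exponent larger than the radial one cannot be an asymptotic property of a fractal with $D_r>1$.

II. The BA-MF model has dimension exactly $1$ for every $p>0$. This includes pure MF growth, whose radius is linear in the mass up to a logarithmic factor.

III. Any positive fraction of MF particles lowers the dimension of any aggregate to at most $3/2$. The corresponding bound on the radius sets in at a size polynomial in $1/p$.

IV. The exact dimension of DLA-MF and strictly linear MF growth remain open. For both, a natural next step is to quantify how fast one branch of a fork outgrows the other, an effect that our proof uses only at microscopic scales.

\begin{thebibliography}{99}
\bibitem{vold} M. J. Vold, J. Colloid Sci. \textbf{18}, 684 (1963).
\bibitem{witten} T. A. Witten and L. M. Sander, Phys. Rev. Lett. \textbf{47}, 1400 (1981).
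\bibitem{dbm} L. Niemeyer, L. Pietronero, and H. J. Wiesmann, Phys. Rev. Lett. \textbf{52}, 1033 (1984).
\bibitem{ncd} J. R. Nicol\'as-Carlock, J. L. Carrillo-Estrada, and V. Dossetti, arXiv:1605.08967.
\bibitem{source} J. R. Nicol\'as-Carlock, J. M. Solano-Altamirano, and J. L. Carrillo-Estrada, arXiv:1803.03715.
\bibitem{mv} P. Meakin and T. Vicsek, Phys. Rev. A \textbf{32}, 685 (1985).
\bibitem{hg} R. Hegger and P. Grassberger, Phys. Rev. Lett. \textbf{73}, 1672 (1994).
\bibitem{lam} C.-H. Lam, H. Kaufman, and B. B. Mandelbrot, arXiv:cond-mat/9410001.
\bibitem{mka} B. B. Mandelbrot, B. Kol, and A. Aharony, Phys. Rev. Lett. \textbf{88}, 055501 (2002).
\bibitem{kesten} H. Kesten, J. Phys. A \textbf{20}, L29 (1987).
\bibitem{ls} I. Losev and S. Smirnov, \emph{How long are the arms in DBM?}, arXiv:2307.14931.
\bibitem{bw} T. Bosch and S. Winter, J. Stat. Phys. \textbf{191}, 42 (2024).
\bibitem{stein} S. Steinerberger, \emph{Random growth via gradient flow aggregation}, arXiv:2309.14313.
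\bibitem{burdzy} K. Burdzy, \emph{Ballistic aggregation displays self-organized criticality}, arXiv:2508.08613. The model called ballistic there is the MF model here.
\bibitem{schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. (Cambridge University Press, 2014).
\bibitem{freedman} D. A. Freedman, Ann. Probab. \textbf{3}, 100 (1975).
\bibitem{pinelis} I. Pinelis, Ann. Probab. \textbf{22}, 1679 (1994).
\bibitem{mattila} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension} (Cambridge University Press, 2015).
\bibitem{af} S. G. Alves and S. C. Ferreira, Jr., Phys. Rev. E \textbf{73}, 051401 (2006).
\end{thebibliography}

\end{document}
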